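\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Rfo}{\ensuremath{\mathsf{R}_1}}
\newcommand{\FO}{\textsf{FO-res}}
\newcommand{\qres}{\textsf{Q-res}}
\newcommand{\qures}{\textsf{QU-res}}
\newcommand{\ldq}{\textsf{LDQ-res}}
\newcommand{\ldqu}{\textsf{LDQU-res}}
\newcommand{\ldqup}{\textsf{LDQU$^+$-res}}
\newcommand{\IR}{\textsf{IR-calc}}
\newcommand{\IRM}{\textsf{IRM-calc}}
\newcommand{\IRsub}{\textsf{IR-calc}$(\cdot,\cdot,\cdot)$}
\newcommand{\IRext}{\textsf{IR-calc}$(\cdot,\cdot,\cdot,\cdot)$}
\newcommand{\EFred}{\ensuremath{\mathsf{EF}{+}\forall\mathsf{red}}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\EPR}{\mathit{EPR}}
\newcommand{\RSk}{\ensuremath{\Rfo+\Sk}}
\newcommand{\REPR}{\ensuremath{\Rfo+\EPR}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\pin}{\mathit{pin}}
\newcommand{\sccase}[1]{\smallskip\noindent\textsc{Case~#1}:}

\title{On the Limits of First-Order Resolution for QBFs}
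\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A false quantified Boolean formula (QBF) can be refuted by skolemizing
it and applying first-order resolution. Egly showed that this method
polynomially simulates \qures{} and \IR{}. He left open whether the
simulation extends to \IRM{} and expected a negative answer. We prove
that it does not even extend to long-distance Q-resolution. The
separation is exponential and unconditional, and it allows dag-like
refutations, arbitrary instantiation and shared terms. For the
translation to the Bernays--Sch\"onfinkel class we obtain the optimal
bound $2^{\Theta(n)}$ on formulas with $O(n)$ literals. In contrast,
after adding the definition of one fixed predicate, first-order
resolution polynomially simulates extended Frege with universal
reduction, and hence all the calculi above.
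\end{abstract}

\section{Introduction}

Skolemization turns a QBF into a set of first-order clauses. Seidl,
Lonsing and Biere \cite{SLB12} describe two such translations. The
first, $\Sk$, represents existential variables by Skolem terms. The
second, $\EPR$, uses predicates and has no proper function symbols.
Together with first-order resolution (\Rfo), either translation yields
a calculus for QBFs.

Egly \cite{Egly16} proved that these calculi polynomially simulate
\qres, \qures{} and \IR. He also proved that neither the long-distance
calculi \ldq, \ldqu{} and \ldqup{} \cite{ZM02,BJ12,BWJ14} nor \IRM{}
\cite{BCJ14} can polynomially simulate \RSk. This leaves the
possibility that \RSk{} is stronger than all of them. Egly posed the
comparison of \IRM{} with \Rfo, and with his two generalizations of
\IR, as an open problem. He suspected that \Rfo{} is too weak unless it
is given rules for manipulating Skolem functions.

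Later work has clarified the surroundings of this problem. Beyersdorff,
Chew, Schmidt and Suda \cite{BCSS16} embedded \IR{} for dependency QBFs
into first-order resolution and showed that long-distance steps are
unsound for such formulas. This does not bound the size of first-order
refutations of QBFs. Chew and Slivovsky \cite{CS24} simulated \IRM{}
and \ldqup{} in extended Frege with universal reduction (\EFred). Chew,
Janota, Ol\v{s}\'ak and Suda \cite{CJOS26} remark that resolution on a
function-free fragment containing the translated QBFs suffers from a
form of semantic hardness, and defer a demonstration to future work. We
know of no earlier solution of Egly's problem for either translation.

There are two obstacles. First, a short dag-like refutation can
represent exponentially many ground instances, so counting instances is
not enough. Second, under $\Sk$ a universal variable can be instantiated
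by nested Skolem terms, and such terms can express strategies. We
overcome both.

\smallskip\noindent\emph{Contributions.}
\begin{enumerate}
\item We construct QBFs with $O(n^5)$ literals which have \ldq{}
  refutations of linear length, but need size $2^{\Omega(n)}$ in \RSk{}
  (Theorem~\ref{thm:main}). This is our main result. It confirms
  Egly's suspicion and shows that \RSk{} is incomparable with \ldq,
  \ldqu, \ldqup{} and \IRM. The lower bound also holds for \IR{} with
  instantiation by existential variables (Corollary~\ref{cor:sep}).
\item For \REPR{} we obtain the bound $2^{\Omega(n)}$ for formulas with
  $O(n)$ literals, and it holds for the number of clauses. This is
  optimal up to the constant in the exponent.
\item We extend the simulations of \cite{Egly16} to \EFred{} by adding
  eight fixed clauses which define one predicate
  (Theorem~\ref{thm:sim}). By the first item, these clauses cannot be
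  omitted.
\item Adapting formulas of Chew and Clymo \cite{CC20}, we show that no
  calculus with strategy extraction polynomially simulates \RSk{} unless
  $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$ (Theorem~\ref{thm:strat}).
\end{enumerate}

\noindent\emph{Structure.} Sections~\ref{sec:prel} and~\ref{sec:calc}
fix the translations and the calculi. The simulation is proved in
Sect.~\ref{sec:sim} and the separations in Sect.~\ref{sec:sep}.
Section~\ref{sec:concl} lists what remains open. Three shorter proofs
are in the appendix.

\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, a QBF $\Phi$ is closed and in prenex
conjunctive normal form with matrix $M$. Clauses are sets of literals,
$\Box$ is the empty clause, and $[n]=\{1,\dots,n\}$. A calculus
\emph{polynomially simulates} another one if, for every QBF, its
smallest refutation is at most polynomially larger than the smallest
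refutation in the other.

For an existential variable $e$, let $\dep(e)$ list the universal
variables left of $e$ in prefix order, and let $\hat e$ be the term
$f_e(\dep(e))$. For a universal variable $u$, let $\hat u$ be the
first-order variable $u$. For the truth constants put $\hat\bot=f_0$ and
$\hat\top=f_1$. The translation $\hat C$ of a clause $C$ replaces every
atom $v$ by $p(\hat v)$. We set
\[
\Sk(\Phi)=\{\hat C\mid C\in M\}\cup\{p(f_1),\ \neg p(f_0)\}.
\]
The set $\EPR(\Phi)$ results from $\Sk(\Phi)$ by writing $p_e(X)$ for
$p(f_e(X))$ whenever the list $X$ is non-empty. These are the
translations used in \cite{Egly16}.

\section{The calculi}\label{sec:calc}

\subsubsection*{Calculi for QBFs.}
The calculus \ldq{} has two rules. Universal reduction deletes the
literals of a universal variable from a clause which has no existential
variable to its right. Resolution uses an existential pivot. Any other
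variable which occurs positively in one premise and negatively in the
other has to be universal and right of the pivot. The calculi \ldqu{}
and \ldqup{} contain \ldq{} \cite{BWJ14}, and \IRM{} polynomially
simulates it \cite{BCJ14}. All four are polynomially simulated by
\EFred{} \cite{CS24}.

Egly's calculus \IRsub{} first applies a substitution $\sigma_v$ which
replaces some universal variables by existential variables to their
left, and then proceeds as \IR{} \cite{BCJ14}. In \IRext, extension
variables may be defined beforehand and used in $\sigma_v$.

About \EFred{} we need only the formalized strategy extraction theorem.

\begin{proposition}[\cite{BBCP20}]\label{prop:nf}
Let $u_1,\dots,u_m$ be the universal variables of $\Phi$ in prefix
order. From an \EFred{} refutation of $\Phi$ one can construct in
polynomial time circuits $C_j$ over the variables left of $u_j$ and an
extended Frege proof of
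$\bigwedge_j(u_j\leftrightarrow C_j)\rightarrow\neg M$.
\end{proposition}

We use it in the following form. A \emph{gate refutation} of $\Phi$
consists of a list of definitions $g\leftrightarrow\neg(a\land b)$ and a
propositional resolution refutation of $M$, the units $\top$ and
$\neg\bot$, and the clauses of the definitions. Each definition has four
clauses, one for each row of the truth table that it excludes. We
require the following.
\begin{enumerate}
\item The defined variables are the universal variables and some new
  variables. Each of them is defined exactly once.
\item Each input $a,b$ is a truth constant, a variable defined earlier,
  or an existential variable $e$ such that all of $\dep(e)$ is defined
  earlier.
\end{enumerate}
An \EFred{} refutation yields a gate refutation of polynomial size. List
the gates of $C_1$ with output $u_1$, then those of $C_2$ with output
$u_2$, and so on. Then convert the extended Frege proof to extended
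resolution \cite{CR79} and append its extension variables.

\subsubsection*{First-order calculi.}
The rules of \Rfo{} are factoring and binary resolution with most
general unifiers. The \emph{length} of a refutation is its number of
clauses, and its \emph{size} is its number of symbols. As in
\cite{BCSS16}, it is convenient to separate instantiation from
resolution. The calculus \FO{} works over the signature of its input
clauses and has the rules
\[
\frac{C}{D}\ \mathsf{Sub}\quad(C\sigma\subseteq D\text{ for some }\sigma)
\qquad\qquad
\frac{C\cup\{A\}\qquad D\cup\{\neg A\}}{C\cup D}\ \mathsf{Cut}.
\]
The \emph{weight} of a refutation is its length plus the number of
distinct terms, including subterms, which occur in it. Thus a term is
counted only once, however often it is used.

\begin{proposition}\label{prop:fo}
\begin{enumerate}
\item An \Rfo{} refutation of length $\ell$ and size $S$ yields an \FO{}
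  refutation of length at most $3\ell$ and weight $O(S^2)$.
\item With respect to size, \Rfo{} polynomially simulates \FO.
\end{enumerate}
\end{proposition}
The first part is proved in the appendix. The second is Eder's theorem
that \Rfo{} polynomially simulates \Rfo{} plus subsumption
\cite[Proposition~3.2.1]{Eder92}, in the form used in \cite{Egly16}.

\section{A polynomial simulation with one definition}\label{sec:sim}

Let $q$ be a new ternary predicate symbol. Let $\mathcal N$ consist of
the eight clauses of
\[
q(a,b,c)\ \leftrightarrow\
\bigl(p(c)\leftrightarrow\neg(p(a)\land p(b))\bigr),
\]
one for each truth assignment to $p(a),p(b),p(c)$. The set $\mathcal N$
does not depend on $\Phi$. Since it only defines $q$, adding it to
$\Sk(\Phi)$ preserves satisfiability.

\begin{theorem}\label{thm:sim}
\Rfo{} applied to $\Sk(\cdot)\cup\mathcal N$ polynomially simulates
\EFred, and hence \ldq, \ldqu, \ldqup{} and \IRM.
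\end{theorem}

\begin{proof}
We translate a gate refutation to \FO. Treat every defined variable $g$
as a first-order variable $\hat g=g$. Let $G$ be the clause which
contains $\neg q(\hat a,\hat b,g)$ for every definition
$g\leftrightarrow\neg(a\land b)$.

For each clause $C$ of the propositional refutation we derive
$\hat C\lor G$. If $C$ is an initial clause, then $\hat C\lor G$ follows
by $\mathsf{Sub}$ from a clause of $\Sk(\Phi)\cup\mathcal N$. A
resolution step becomes a $\mathsf{Cut}$. In the end we obtain $G$.

The clause $q(a,b,f_0)\lor q(a,b,f_1)$ has a deduction of constant size
from $\mathcal N$, $p(f_1)$ and $\neg p(f_0)$. Write
$G=G'\lor\neg q(\hat a,\hat b,g)$, where $g$ is defined last. By the
conditions on gate refutations, $g$ occurs in none of $G'$, $\hat a$,
$\hat b$. Instantiate $g$ once by $f_0$ and once by $f_1$, and cut the
results with $q(\hat a,\hat b,f_0)\lor q(\hat a,\hat b,f_1)$. This gives
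$G'$. Repeating the step for all definitions gives $\Box$. No Skolem
terms are nested, so the size is polynomial, and
Proposition~\ref{prop:fo} applies. \qed
\end{proof}

\section{Exponential separations}\label{sec:sep}

Our formulas are modelled on the equality formulas of Beyersdorff,
Blinkhorn and Hinde \cite{BBH19}, with the quantifiers interleaved. The
QBF $\Lambda(n,K,N)$ has the prefix
\[
\exists X_1\,\forall U_1\ \cdots\ \exists X_n\,\forall U_n\ \exists T .
\]
We call $i\in[n]$ a \emph{layer}. The set $U_i$ is the disjoint union of
$K$ \emph{groups} $U_{i,1},\dots,U_{i,K}$ of $N$ variables each. Let
$\mathcal D_{i,k}$ be the set of the $2N^2$ non-tautological clauses
with one or two literals over $U_{i,k}$. Put
\begin{align*}
X_i&=\{x_{i,k,D,r}\mid k\in[K],\ D\in\mathcal D_{i,k},\ r\in\{0,1\}\},\\
T&=\{s_{i,k},\,t_{i,k}\mid i\in[n],\ k\in[K]\}.
\end{align*}
For all $i,k$ and both $z\in\{s_{i,k},t_{i,k}\}$, the matrix contains
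\begin{align}
&\neg z\lor\bigvee_{D,r}x_{i,k,D,r}, \label{cl:A}\\
&\neg z\lor\neg x_{i,k,D,r}\lor D
  \qquad(D\in\mathcal D_{i,k},\ r\in\{0,1\}). \label{cl:B}
\end{align}
In addition it contains the clause
\begin{equation}
\bigvee_{z\in T}z. \label{cl:C}
\end{equation}
So the existential player has to select, in some group, a clause $D$
which the universal player then fails to falsify. The matrix has
$\Theta(nKN^2)$ occurrences of literals.

\begin{proposition}\label{prop:upper}
$\Lambda(n,K,N)$ has an \ldq{} refutation of length $O(nKN^2)$.
\end{proposition}

\begin{proof}
Start with (\ref{cl:C}) and treat the groups in order of decreasing
layer. When $U_{i,k}$ is treated, the current clause is
$s_{i,k}\lor t_{i,k}\lor C$. Here $C$ consists of positive literals over
$T$ and of universal literals from the groups treated before.

Resolving this clause on $s_{i,k}$ and $t_{i,k}$ with (\ref{cl:A}) gives
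$C\lor\bigvee_{D,r}x_{i,k,D,r}$. Doing the same with (\ref{cl:B}) gives
$C\lor\neg x_{i,k,D,r}\lor D$ for all $D,r$. In these steps the premises
clash only on the pivot. Now resolve away the $x_{i,k,D,r}$ one by one.
All universal variables involved lie in layers $\geq i$, hence right of
the pivot. The result is $C$ together with literals over $U_{i,k}$.
After the last group only universal literals remain, and reduction gives
$\Box$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
The following holds for all sufficiently large $n$.
\begin{enumerate}
\item Every \FO{} refutation of $\Sk(\Lambda(n,n^2,n))$ has weight
  greater than $2^{n/50}$.
\item Every \FO{} refutation of $\EPR(\Lambda(n,1,1))$ has length
  greater than $2^{n/50}$.
\end{enumerate}
Hence \Rfo{} needs size $2^{\Omega(n)}$ in the first case and length
$2^{\Omega(n)}$ in the second.
\end{theorem}

The second bound is optimal. Indeed, $\Lambda(n,1,1)$ has $7n$
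variables, so it has a \qres{} refutation of size $2^{O(n)}$, and
\REPR{} polynomially simulates \qres{} \cite{Egly16}.

For the proof, put $W=2^{n/50}$ and suppose that $\Pi$ is a refutation
violating one of the two claims. In the second case we write $p(f_e(X))$
for $p_e(X)$. Then both cases use the same notation, and in the second
all arguments of Skolem symbols are variables or constants.

We walk through $\Pi$ from $\Box$ to an input clause and keep the
current clause false under a changing valuation of its terms. Terms for
variables in $X_i$ start with value $0$. When a new argument list for
$T$ appears, we satisfy (\ref{cl:C}) for it by selecting clauses $D$ in
some layer. Sect.~\ref{sub:fix} shows that the current clause forbids
this in only about half of the layers. Sect.~\ref{sub:game} shows that
we can then continue for exponentially many steps. Under $\Sk$ there is
a further difficulty: a term whose value changes can be an argument of
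other terms, so a selected clause can become false. This is handled in
Sect.~\ref{sub:val}.

Walks of this kind \cite{Pud00} and random restrictions \cite{BP96} are
standard for propositional resolution. That narrow resolution proofs can
be forced to be very deep was shown by Berkholz \cite{Ber12}.

\subsection{Fixing some layers}\label{sub:fix}

A \emph{block} of layer $i$ is a tuple $B$ of terms $B[u]$ indexed by
$u\in U_i$. An \emph{$x$-term} of layer $i$ has the form
$f_x(B_1,\dots,B_{i-1})$ with $x\in X_i$. The \emph{$s$-terms} and
\emph{$t$-terms} have the form $f_z(B_1,\dots,B_n)$ with $z=s_{i,k}$ and
$z=t_{i,k}$, respectively. For a term $\alpha$ define a set of layers by
\[
L(\alpha)=
\begin{cases}
\{i\} & \text{if $\alpha$ is an $x$-term of layer $i$,}\\
\bigcup_{u\in U_{i,k}}L(B_i[u])
      & \text{if $\alpha=f_{t_{i,k}}(B_1,\dots,B_n)$,}\\
\emptyset & \text{otherwise.}
\end{cases}
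\]
By induction, $L(\alpha)\subseteq L(\alpha\sigma)$ for every
substitution $\sigma$. For a clause $C$, let $\pin(C)$ be the union of
the sets $L(\alpha)$ over all $x$-terms $\alpha$ with $p(\alpha)\in C$
or $\neg p(\alpha)\in C$, and all $t$-terms $\alpha$ with
$\neg p(\alpha)\in C$.

Given $F\subseteq[n]$ and bits $b_i$ for $i\in F$, call $C$
\emph{settled} if it contains
\begin{itemize}
\item a literal $(\neg)p(\alpha)$, with $\alpha$ an $x$-term of a layer
  $i\in F$, which is true when its atom has value $b_i$, or
\item a literal $\neg p(\alpha)$, with $\alpha$ a $t$-term and
  $L(\alpha)\cap F\neq\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:fix}
There are $F\subseteq[n]$ with $1\in F$ and bits $b_i$ such that
$|F\cup\pin(C)|\leq n/2+1$ for every unsettled clause $C$ of $\Pi$.
\end{lemma}

\begin{proof}
Put $1$ into $F$, and put each other layer into $F$ with probability
$1/8$. Choose the bits uniformly, with all choices independent. By
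Markov's inequality, $|F\setminus\{1\}|\geq n/4$ has probability less
than $1/2$. For each $i\in\pin(C)\setminus\{1\}$, the choices for layer
$i$ alone settle $C$ with probability at least $1/16$. So a clause with
$|\pin(C)\setminus\{1\}|\geq n/4$ is unsettled with probability at most
$(15/16)^{n/4}\leq 2^{-n/44}$. There are at most $W$ clauses, and
$W2^{-n/44}<1/2$ for large $n$. \qed
\end{proof}
From now on $F$ and the $b_i$ are fixed as in the lemma.

\subsection{A game on trees}\label{sub:game}

Consider a rooted tree of height at most $h$, which may grow during the
game. By a \emph{leaf} we mean a node of depth $h$. Every node is
initially \emph{open}. An open node can be \emph{closed against} one of
its children, and this is permanent.

In a \emph{round}, an opponent names a leaf and a set $I\subseteq[h]$ of
\emph{blocked} layers. Let $\nu_0,\dots,\nu_h$ be the path from the root
to this leaf. We may choose one $i\in[h]\setminus I$ for which
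$\nu_{i-1}$ is open, and close $\nu_{i-1}$ against $\nu_i$. We
\emph{survive} the round if afterwards there is some $i$ such that
$\nu_{i-1}$ is closed against $\nu_i$. The \emph{cost} of the round is
$2^{|I|}$.

\begin{lemma}\label{lem:game}
There is a strategy which survives every sequence of rounds of total
cost less than $(3/2)^h$.
\end{lemma}

\begin{proof}
We use induction on $h$.

\smallskip\noindent\textsf{Base}: For $h=0$ the sequence is empty,
since every round costs at least $1$.

\smallskip\noindent\textsf{Step}: Put $c=(3/2)^{h-1}$, so the total
cost is less than $3c/2$. For each child $\mu$ of the root we run a
separate strategy for height $h-1$. A round whose path goes through
$\mu$ is treated as follows.
\begin{enumerate}
\item If the root is closed against $\mu$, do nothing.
\item If the root is open, $1\notin I$, and the rounds through $\mu$ so
  far, including this one, cost at least $c/2$, then close the root
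  against $\mu$.
\item Otherwise pass the round to the strategy of $\mu$, with blocked
  set $I\setminus\{1\}$ (renumbered).
\end{enumerate}
It suffices to show that the rounds passed to any $\mu$ cost less than
$c$ in the subgame. Suppose first that the root is eventually closed
against a child other than $\mu$. The rounds through that child cost at
least $c/2$, which leaves less than $c$ for $\mu$.

In the remaining case, rounds are passed to $\mu$ only while the root is
open. Let $a<c/2$ be the cost of the longest initial sequence of rounds
through $\mu$ which costs less than $c/2$. Every later round passed to
$\mu$ has $1\in I$, so its cost is halved. The total cost in the subgame
is less than $a+(3c/2-a)/2<c$. \qed
\end{proof}

\subsection{Valuations of terms}\label{sub:val}

We play this game with $h=n$ using the strategy of
Lemma~\ref{lem:game}. The tree initially consists of its root. Every
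blocked set will contain $F$, and we check in Sect.~\ref{sub:walk} that
the total cost is small enough. Each leaf is named in one round, when it
is created. It then receives a permanent \emph{guard}, namely a layer
$i$ which witnesses that we survived the round. A guard never lies in
$F$.

Each node $\mu$ of depth $i\geq1$ receives a permanent \emph{plan} when
it is created. The plan consists of one clause $D_k\in\mathcal D_{i,k}$
for each $k$ in some non-empty subset of $[K]$, and it is marked as
either \emph{firm} or \emph{soft}. We describe below how it is chosen.

A \emph{switch} of layer $i\notin F$ is a pair $(\nu,x)$, where $\nu$
has depth $i-1$ and $x\in X_i$. While $\nu$ is open, the switch is
\emph{undecided} and has value $0$. When $\nu$ is closed against $\mu$,
we toss an independent fair coin $r$ for each clause $D_k$ in the plan
of $\mu$. The switch $(\nu,x_{i,k,D_k,r})$ then \emph{fires}, that is,
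its value becomes $1$. Switches change in no other way.

\subsubsection*{Frames.}
A \emph{stem} of a term is an initial segment $(B_1,\dots,B_j)$, with
$j\geq0$, of its list of argument blocks. A \emph{frame} is a set of
terms occurring in $\Pi$ which is closed under subterms, together with
\begin{itemize}
\item a truth value for each of its variables, and
\item a node $\lambda(B_1,\dots,B_j)$ for each stem of its terms. The
  empty stem is mapped to the root, and $\lambda(B_1,\dots,B_j)$ is a
  child of $\lambda(B_1,\dots,B_{j-1})$.
\end{itemize}
The map $\lambda$ need not be injective. Each term $\alpha$ of the frame
has a \emph{value} and a \emph{support}, which is a set of switches.
They are defined recursively.
\begin{enumerate}
\item Variables have their given values, $f_0$ and $f_1$ have values $0$
  and $1$, and an $x$-term of layer $i\in F$ has value $b_i$. The
  support is empty.
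\item Any other $x$-term $f_x(B_1,\dots,B_{i-1})$ has the value of the
  switch $(\lambda(B_1,\dots,B_{i-1}),x)$. Its support consists of this
  switch.
\item Let $\alpha=f_z(B_1,\dots,B_n)$ with $z\in\{s_{i,k},t_{i,k}\}$.
  Call $\alpha$ \emph{active} if $i$ is the guard of
  $\lambda(B_1,\dots,B_n)$, the plan of $\lambda(B_1,\dots,B_i)$ has a
  clause $D_k$, and this plan is firm if $z=s_{i,k}$ and soft if
  $z=t_{i,k}$.
  \begin{itemize}
  \item An inactive term has value $0$ and empty support.
  \item An active $s$-term has value $1$ and empty support.
  \item An active $t$-term has the value of $D_k$ \emph{on} $B_i$, which
    means that each $u$ is given the value of $B_i[u]$. Its support is
    the union of the supports of the $B_i[u]$ with $u$ occurring in
    $D_k$.
  \end{itemize}
\end{enumerate}
An atom $p(\alpha)$ has the value of $\alpha$. A term is \emph{volatile}
if its support contains an undecided switch, and \emph{stable}
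otherwise.

The frame is changed by two kinds of moves.
\begin{description}
\item[Extension.] Add a term whose arguments are in the frame. A new
  variable gets value $0$. For each stem $(B_1,\dots,B_j)$ of the term
  which has no node yet, in order of increasing $j$, create a \emph{new}
  child $\mu$ of $\lambda(B_1,\dots,B_{j-1})$ as its node. Record
  $B^\mu=B_j$ and choose the plan of $\mu$. If a leaf was created, play
  a round for it.
\item[Pull-back along $\sigma$.] Pass to a set of terms, closed under
  subterms, whose $\sigma$-instances are in the old frame. A variable
  $y$ gets the present value of $y\sigma$, and a stem gets the node of
  its $\sigma$-instance.
\end{description}
Induction on terms gives the following two facts.
\begin{description}
\item[(F1)] After a pull-back, $\alpha$ has the old value of
  $\alpha\sigma$, and its support is contained in the old support of
  $\alpha\sigma$. An $s$- or $t$-term $\alpha$ is active iff
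  $\alpha\sigma$ was.
\item[(F2)] In an extension, old terms keep their support and their
  activity. The value of an old term changes only if a switch in its
  support fires.
\end{description}
A \emph{copy} of $\mu$ is the last block of a stem which is currently
mapped to $\mu$. During an extension this includes the stems of the term
being added. Extensions give new nodes to new stems. Therefore every
copy of $\mu$ can be traced back to $B^\mu$, through copies of $\mu$ in
all intermediate frames. Composing the substitutions and using (F1) and
(F2), we get a third fact.
\begin{description}
\item[(F3)] For every copy $B$ of $\mu$ there is a substitution $\rho$
  with $B\rho=B^\mu$ such that the following holds for each subterm
  $\alpha$ of $B$. Let $v$ and $S$ be the value and the support which
  $\alpha\rho$ had when $\mu$ was created. Then the support of $\alpha$
  is contained in $S$, and $\alpha$ has value $v$ unless a switch in $S$
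  has fired since then. Each stem of $\alpha$ has the node which its
  $\rho$-instance had then.
\end{description}
Different copies of $\mu$ can have different values. The reason is that
a term which has been replaced by a variable no longer reacts when its
switch fires. A plan has to work for all copies.

\subsubsection*{The choice of plans.}
Every clause of the plan of $\mu$ will be true on $B^\mu$ when $\mu$ is
created. For each clause $D_k$ of a soft plan there will be a single
switch $\tau$ such that, at that time, $B^\mu[u]$ has support $\{\tau\}$
for all $u$ occurring in $D_k$. By (F3) it follows inductively that
every support has at most one element. So we can speak of \emph{the}
switch of a volatile term.

Let $\mu$ be a new node of depth $i$. For $u\in U_i$, let $l_u$ be the
literal over $u$ which is now true on $B^\mu$. We use the first of the
following cases that applies.

\sccase{1} Some $B^\mu[u]$ is stable. The plan is firm and consists of
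the unit clause $l_u$.

\smallskip
In the second part of Theorem~\ref{thm:main} this case always applies.
There, blocks consist of variables and constants, and these have empty
support because $1\in F$. In the other two cases we may thus assume that
$K=n^2$, that $N=n$, and that $\Pi$ contains at most $W$ terms. All
terms of $B^\mu$ are now volatile.

\sccase{2} There are $n$ variables $u$, from different groups, whose
terms $B^\mu[u]$ have pairwise different switches. The plan is soft and
consists of the $n$ unit clauses $l_u$.

\sccase{3} Otherwise, take a maximal set of variables from different
groups whose terms have pairwise different switches. Let $\Theta$ be the
set of these switches, so $|\Theta|\leq n-1$. At least $n^2-n+1$ groups
are not used, and by maximality all their terms have switches in
$\Theta$. As $N>|\Theta|$, each such group $U_{i,k}$ contains two
variables $u_k\neq u'_k$ whose terms have the same switch. As
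$n^2-n+1>(n-1)^2$, there is a set $J$ of $n$ indices $k$ for which this
is one and the same switch $\tau$. For $k\in J$ put
\[
D_k^0=l_{u_k}\lor\neg l_{u'_k}
\qquad\text{and}\qquad
D_k^1=\neg l_{u_k}\lor l_{u'_k}.
\]
Both clauses are true on $B^\mu$, and no assignment falsifies both.

Call $B$ a \emph{candidate} if it is the $i$-th block of a term in $\Pi$
and $B\rho=B^\mu$ for some $\rho$. There are at most $W$ candidates. The
\emph{predicted values} of $B$ are the values its terms would have if we
pulled the present frame back along $\rho$ to the subterms of $B$ and
then set $\tau$ to $1$. For each candidate there is at most one
$\varepsilon\in\{0,1\}^J$ such that the predicted values falsify all the
clauses $D_k^{\varepsilon_k}$, $k\in J$. Since $2^n>W$, we can choose an
$\varepsilon$ for which this happens for no candidate. The plan is soft
and consists of the clauses $D_k^{\varepsilon_k}$, $k\in J$.

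\begin{lemma}\label{lem:safe}
Consider a procedure which performs moves, uses only the outcomes of
coins already tossed, and always creates at most $nW^2$ nodes. With
positive probability, at all times and for every copy $B$ of any node
$\mu$, some clause in the plan of $\mu$ is true on $B$.
\end{lemma}

\begin{proof}
We follow the cases in the choice of the plan.

\sccase{1} No switch in the support of a stable term can fire later. By
(F3), $l_u$ is true on every copy.

\sccase{2} By (F3), the claim can fail only if all $n$ switches fire.
Think of one independent coin for each pair $(\nu,k)$, which is not
inspected before $\nu$ is closed. A switch $(\nu,x_{j,k,D,r})$ can fire
only if this coin shows $r$. If two of the $n$ switches belong to the
same pair, they cannot both fire. Otherwise they depend on $n$ different
coins, none of which has been inspected when $\mu$ is created. So,
conditioned on the history, the plan fails with probability at most
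$2^{-n}$. The probability that some plan of this kind fails is at most
$nW^22^{-n}<1$.

\sccase{3} As long as $\tau$ has not fired, all clauses of the plan are
true on all copies by (F3). Let $B$ be a copy at the moment when $\tau$
fires. It is a candidate; let $B\rho=B^\mu$ as in (F3). Let $u$ occur in
the plan. The recursive evaluation of $B[u]$ visits only subterms
$\alpha$ such that the support of $\alpha\rho$ at the creation of $\mu$
was contained in $\{\tau\}$. By (F3), the variables among these subterms
have the values, and their stems have the nodes, which were used in the
prediction. The only switch that is read is $\tau$. So just after the
firing $B[u]$ has its predicted value. By the choice of $\varepsilon$,
some clause of the plan is then true on $B$. The terms $B[u]$ in
question are now stable, and every later copy is traced back to a copy
present at this moment. The claim follows from (F1) and (F2). \qed
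\end{proof}

The next lemma is the reason for having both $s_{i,k}$ and $t_{i,k}$.
It holds for all outcomes of the coins.

\begin{lemma}\label{lem:false}
Let $C$ be a clause whose terms are in the frame and whose literals are
all false. Then $C$ is not settled, and it stays false in any extension
which uses the blocked set $F\cup\pin(C)$.
\end{lemma}

\begin{proof}
We first show that $L(B^\mu[u])\cap F=\emptyset$ for every node $\mu$
with a soft plan and every $u$, by induction on the order in which nodes
are created. When $\mu$ is created, $B^\mu[u]$ is volatile. If it is an
$x$-term, its layer is not in $F$. Otherwise it is an active $t$-term
$f_{t_{j,k}}(B_1,\dots,B_n)$, and $B_j$ is a copy of an earlier node
$\mu'$ with a soft plan. By (F3), $L(B_j[u'])\subseteq L(B^{\mu'}[u'])$
for all $u'$, and the induction hypothesis applies.

The last argument now shows that $L(\alpha)\cap F=\emptyset$ for every
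active $t$-term $\alpha$. Hence a $t$-term with
$L(\alpha)\cap F\neq\emptyset$ has value $0$. So every settled clause
has a true literal, and $C$ is not settled.

Consider an extension and a literal of $C$ with atom $p(\alpha)$. By
(F2), the value of $\alpha$ can change only if it is an $x$-term or an
active $t$-term. By induction on terms, the layer of a switch in the
support of $\alpha$ belongs to $L(\alpha)$. If $\alpha$ is an $x$-term
or the literal is negative, this layer is in $\pin(C)$. It is blocked,
so the switch does not fire.

It remains to consider a positive literal with an active $t$-term
$\alpha$. Its value is $0$, although its clause $D_k$ was true when the
plan was chosen. By (F3), the single switch associated with $D_k$ has
already fired. So $\alpha$ is stable and keeps its value. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:walk}

We walk from $\Box$ towards the input clauses. The frame always consists
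of the subterms of the current clause $C$, and all literals of $C$ are
false. At the start the frame is empty.

If $C$ is derived by $\mathsf{Sub}$ from $C'$ with
$C'\sigma\subseteq C$, we pull back along $\sigma$ to the subterms of
$C'$. By (F1), $C'$ is false.

If $C$ is derived by a $\mathsf{Cut}$ on the atom $A$, we add the
missing subterms of $A$ by extensions, from the inside out. All rounds
use the blocked set $F\cup\pin(C)$. By Lemma~\ref{lem:false}, $C$ stays
false. Now $A$ has a value, so one of the two premises is false. We pull
back to its subterms along the empty substitution.

The walk has at most $W$ steps. A step adds at most $W$ terms with a
non-empty argument list, and in the second part of the theorem at most
one. So there are at most $W^2$ rounds and at most $nW^2$ new nodes. The
clauses on the walk are unsettled by Lemma~\ref{lem:false}. By
Lemma~\ref{lem:fix}, the cost up to and including any round is at most
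\[
W^2\cdot2^{n/2+1}=2^{0.54n+1}<(3/2)^n
\]
for large $n$. Thus we survive every round, and the walk reaches an
input clause for all outcomes of the coins. Fix outcomes for which the
conclusion of Lemma~\ref{lem:safe} holds. We show that the input clause
has a true literal, which is a contradiction.

The clauses $p(f_1)$ and $\neg p(f_0)$ are true. Every other input
clause has the stem $(U_1,\dots,U_n)$ of variables. Let $i$ be the guard
of its leaf. Then $\nu=\lambda(U_1,\dots,U_{i-1})$ is closed against
$\mu=\lambda(U_1,\dots,U_i)$, and the block $U_i$ is a copy of $\mu$.

\sccase{1} The clause translates (\ref{cl:C}). By Lemma~\ref{lem:safe},
some clause $D_k$ in the plan of $\mu$ is true on $U_i$. If the plan is
firm, $\hat s_{i,k}$ has value $1$. If it is soft, $\hat t_{i,k}$ has
value $1$.

\sccase{2} The clause translates (\ref{cl:A}) or (\ref{cl:B}). We may
assume that $\hat z$ has value $1$. Then $\hat z$ is active, so
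$z\in\{s_{i,k},t_{i,k}\}$ for some clause $D_k$ in the plan of $\mu$.
This clause is true on $U_i$. For $z=t_{i,k}$ this holds by definition.
For $z=s_{i,k}$ it holds by Lemma~\ref{lem:safe}, since a firm plan has
only one clause. Exactly one of the switches $(\nu,x_{i,k,D,r})$ has
fired, and for it $D=D_k$. So (\ref{cl:A}) and all clauses (\ref{cl:B})
for $z$ are true.

\smallskip
This proves both bounds for \FO. The bounds for \Rfo{} follow from
Proposition~\ref{prop:fo}. \qed

\subsection{Consequences}

\begin{corollary}\label{cor:sep}
None of \RSk, \REPR{} and \IRsub{} polynomially simulates any of \ldq,
\ldqu, \ldqup, \IRM, \IRext{} and \EFred.
\end{corollary}

Apart from the two generalizations of \IR, which are treated in the
appendix, this is immediate from Proposition~\ref{prop:upper} and
Theorem~\ref{thm:main}. Egly \cite[Theorem~3]{Egly16} showed that the
first four calculi in the second list cannot polynomially simulate \RSk.
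This gives the following.

\begin{corollary}
\RSk{} is incomparable with each of \ldq, \ldqu, \ldqup{} and \IRM.
\end{corollary}

Under a standard assumption, incomparability extends much further. Say
that a calculus has \emph{strategy extraction} if every refutation
yields circuits of polynomial size for a winning strategy of the
universal player. By Proposition~\ref{prop:nf}, \EFred{} has this
property.

\begin{theorem}\label{thm:strat}
Assume $\mathsf{PSPACE}\not\subseteq\mathsf{P/poly}$. Then no calculus
with strategy extraction polynomially simulates \RSk. Hence every such
calculus which polynomially simulates \ldq{} is incomparable with \RSk.
\end{theorem}
The proof is in the appendix.

\section{Conclusion}\label{sec:concl}

First-order resolution on skolemized QBFs simulates universal reduction
and instantiation, but not the merging of universal literals. Arbitrary
instantiation with nested and shared Skolem terms does not help. On the
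other hand, a single predicate which relates the truth values of three
terms is enough to simulate \EFred. In terms of our proof, a literal
$\neg q(\alpha,\beta,\gamma)$ can constrain $x$-terms without being
settled when their layers are fixed.

\medskip\noindent\emph{Open problems and future research directions:}
For formulas with $m$ literals, our bound is $2^{\Omega(m)}$ under
$\EPR$, but only $2^{\Omega(m^{1/5})}$ under $\Sk$. We do not know
whether the exponent can be made linear in the second case, or whether
the bound holds there for length alone. It also remains open whether
\RSk, with the full dependency lists used here, polynomially simulates
Q-resolution with the reflexive resolution-path dependency scheme.

\appendix
\section{Remaining proofs}

\subsubsection*{Proof of Proposition~\ref{prop:fo}, first part.}
A factoring step is an application of $\mathsf{Sub}$. A resolution step
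is replaced by two applications of $\mathsf{Sub}$, which produce the
unified instances of the parents, and one $\mathsf{Cut}$.

Up to renaming, a most general unifier is a composition of steps
$\{y\backslash\alpha\}$, where $\alpha$ is a subterm of the current
clauses and does not contain $y$. After such a step, every subterm is
the image of a subterm present before. So the number of distinct terms
does not grow, and the two instances contain at most $2S$ distinct
terms. Since $\ell\leq S$, the weight is $O(S^2)$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:sep}.}
Consider an \IRsub{} refutation with substitution $\sigma_v$. Define a
first-order substitution $\theta$ along the prefix, from left to right.
Put $u\theta=\hat e\theta$ if $\sigma_v$ replaces $u$ by $e$, and
$u\theta=u$ otherwise. Following \cite{Egly16}, read an annotation
$\tau$ as a substitution with values $f_0,f_1$. Translate the annotated
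atom $e^\tau$ to $p(\hat e\theta\tau)$. An axiom is then obtained from
an instance of an input clause by cuts with $p(f_1)$ and $\neg p(f_0)$.
Instantiation becomes $\mathsf{Sub}$ and resolution becomes
$\mathsf{Cut}$. Every subterm of $\hat e\theta\tau$ has the form
$\hat v\theta\tau$ for a variable $v$ of the QBF. So the weight is
polynomial, and the first part of Theorem~\ref{thm:main} gives the lower
bound for \IRsub.

For the upper bound in \IRext, note that $\Lambda(n,K,N)$ has a gate
refutation of polynomial size by Proposition~\ref{prop:upper},
\cite{CS24} and Proposition~\ref{prop:nf}. Introduce extension variables
for all its gates, expressing truth constants by means of a variable in
$X_1$. The gate of a universal variable $u$ depends only on existential
variables left of $u$. So $\sigma_v$ may replace $u$ by the extension
variable of this gate. No universal variable remains, and the
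propositional refutation carries over with polynomial overhead. \qed

\subsubsection*{Proof of Theorem~\ref{thm:strat}.}
We use a variant of the Select formulas of \cite{CC20}. Let
$\Psi(Z)=Q_1y_1\cdots Q_my_m\,\psi(Z,Y)$ be a QBF with free variables
$Z$, where $\psi$ is a circuit of fan-in two. Let $\bar Q_j$ be the dual
of $Q_j$. The formula $\Phi$ has the prefix
\[
\exists Z\ \forall a\,\forall c\ \exists r\ \forall b\
Q_1y_1\cdots Q_my_m\ \bar Q_1y'_1\cdots\bar Q_my'_m\
\exists G\,\exists G'.
\]
Here $G$ and $G'$ are the gates of $\psi(Z,Y)$ and $\psi(Z,Y')$, with
outputs $o$ and $o'$. The matrix consists of the gate clauses, the
clauses of $r\leftrightarrow(a\leftrightarrow c)$, and $b\lor o$ and
$\neg b\lor\neg o'$. If $r$ is played correctly, the universal player
can win precisely by playing $b=\Psi(Z)$. So $\Phi$ is false, and
circuits for a winning strategy give a circuit for $\Psi$. It suffices
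to refute $\Sk(\Phi)$ in polynomial size.

Instantiate $b\lor o$ and the clauses for $G$ by $b\backslash f_0$.
Instantiate $\neg b\lor\neg o'$ and the clauses for $G'$ by
$b\backslash f_1$ and by $y_j\backslash f_0$ for all universal $y_j$.
Consider the $j$-th inputs of the two instantiated circuits. One of them
is a variable $w_j$, namely the universal one of $y_j,y'_j$. The other
is a Skolem term $\alpha_j$ whose variables are among
$a,c,w_1,\dots,w_{j-1}$. Put
\[
H=\bigvee_{j=1}^m\neg p(f_r(w_j,\alpha_j)).
\]
The clauses for $r$ give the two clauses of
$p(w_j)\leftrightarrow p(\alpha_j)$, with $H$ added to each. Gate by
gate, we derive in the same form that corresponding gates of the two
circuits are equivalent. The first output is true and the second is
false, so we obtain $H$.

The clause $p(f_r(f_0,c))\lor p(f_r(f_1,c))$ has a deduction of constant
size. With its instances we remove the literals of $H$ for
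$j=m,\dots,1$, as in the proof of Theorem~\ref{thm:sim}. All terms have
bounded depth, so the size is polynomial, and Proposition~\ref{prop:fo}
gives a short \Rfo{} refutation. The last claim of the theorem follows
from Corollary~\ref{cor:sep}. \qed

\end{document}
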